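\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts,mathtools}
\usepackage{cite}
\usepackage[pdfborder={0 0 .1}]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter{\paren}{(}{)}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\grad}{\nabla}
\newcommand{\lap}{\Delta}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[An energy proof of the lower bound on the mix norm]
  {An energy proof of the exponential lower bound on the mix norm of passive scalars.}
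\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Suppose a bounded passive scalar is stirred, without diffusion, by an incompressible flow $u$ on the torus $\T^d$.
  Iyer, Kiselev and Xu showed that for $p>1$ its $H^{-1}$ norm decays at most exponentially in $\int_0^t \norm{\grad u}_{L^p}$.
  We give a short, self-contained proof of this by energy methods, with explicit constants that do not depend on the dimension.
  The proof consists of one identity for the resolvent of the Laplacian and one entropy inequality for the heat equation.
  It uses no maximal functions, singular integrals or optimal transport.
  Separately, we show that the constant in the exponent of the original statement can be taken independent of the chosen super level set if and only if $p>d$.
\end{abstract}

\maketitle

\section{Introduction}

Stirring a fluid draws a patch of dye into ever finer filaments, and it is natural to ask how quickly this can happen when the velocity gradient is constrained.
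If diffusion is neglected, the concentration $\theta$ of the dye solves
\begin{equation}\label{eqnTransport}
  \partial_t \theta + u \cdot \grad \theta = 0, \qquad \theta(x,0) = \theta_0(x).
\end{equation}
We work on the unit torus, with a smooth divergence free velocity $u$ and bounded, mean zero initial data.
Every $L^q$ norm of $\theta$ is then conserved.
The formation of filaments is detected instead by the decay of the \emph{mix norm} $\norm{\theta}_{H^{-1}}$.

Lin, Thiffeault and Doering~\cite{LTD} asked how fast this norm can decay when the enstrophy $\norm{\grad u}_{L^2}^2$ is held fixed.
Iyer, Kiselev and Xu~\cite{IKX}, and Seis~\cite{Seis} for binary mixtures, proved that the decay is at most exponential, and that $L^2$ may be replaced by $L^p$ for any $p>1$.
Exponential decay does occur~\cite{ACM}.
The corresponding conjecture of Bressan~\cite{Bressan} for $p=1$ was recently disproved by Bou-Rabee and Cooperman~\cite{BRC}.

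The purpose of this note is to prove the theorem of~\cite{IKX} using only Plancherel's identity, integration by parts, the Cauchy--Schwarz inequality and the positivity of the heat kernel.

\begin{theorem}\label{thmMain}
  Let $u$ be a smooth, time dependent, divergence free vector field on $\T^d$, and let $\theta$ solve~\eqref{eqnTransport} with nonzero, mean zero data $\theta_0 \in L^\infty$.
  Let $\ell = \ell(\theta_0)>0$ be the largest number such that the Fourier modes with $2\pi\abs{k} \leq 1/\ell$ carry at least half of $\norm{\theta_0}_{L^2}^2$.
  Then for $1<p<\infty$ and $C_p = 4\pi \frac{p+1}{p-1}$ we have
  \begin{equation}\label{eqnMain}
    \norm{\theta(t)}_{H^{-1}}
      \geq \frac{\ell}{e} \norm{\theta_0}_{L^2}
      \exp\paren[\bigg]{ -C_p \paren[\Big]{\frac{\norm{\theta_0}_{L^\infty}}{\norm{\theta_0}_{L^2}}}^{2/p} \int_0^t \norm{\grad u(\tau)}_{L^p} \, d\tau }.
  \end{equation}
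  Consequently, if $\lambda \in (0,1)$ and $A_\lambda = \{\theta_0 > \lambda \norm{\theta_0}_{L^\infty}\}$ has positive measure, then
  \begin{equation}\label{eqnIKX}
    \norm{\theta(t)}_{H^{-1}}
      \geq \eps_0 r_0^{d/2+1} \norm{\theta_0}_{L^\infty}
      \exp\paren[\Big]{ \frac{-c}{m(A_\lambda)^{1/p}} \int_0^t \norm{\grad u(\tau)}_{L^p} \, d\tau },
  \end{equation}
  where $\eps_0 = \lambda/e$, $r_0 = (\ell^2 m(A_\lambda))^{1/(d+2)}$ and $c = C_p \lambda^{-2/p}$.

  In particular, a bound $\norm{\grad u}_{L^2} \leq F$ rules out faster than exponential decay of the mix norm.
\end{theorem}

The case $p=\infty$ follows by letting $p \to \infty$.
Inequality~\eqref{eqnIKX} is Theorem~1.1 of~\cite{IKX}, up to one point that needs comment.
The constant $c$ is written there as $c(d,p)$.
The proof in~\cite{IKX}, however, produces a constant that depends on an accuracy parameter $\kappa < \lambda/(1+\lambda)$, and hence on $\lambda$, as ours does.
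(It grows like $\lambda^{-1/p}$ as $\lambda \to 0$. We have not tried to optimize our power of $\lambda$.)
This dependence cannot be removed in general.
In Section~\ref{sxnLambda} we show that the statement with $c = c(d,p)$ is false for $1<p\leq d$, which includes the enstrophy constraint, and we prove it for $p>d$.

Before turning to the proof we compare it with earlier ones, which fall into two families.
The first follows pairs of particles, and rests on the Hardy--Littlewood maximal theorem and the pointwise bound of difference quotients of $u$ by the maximal function of $\grad u$.
It originates with Crippa and De~Lellis~\cite{CDL} (see~\cite{Crippa} for an exposition).
The mix norm is then reached by covering arguments in~\cite{IKX}, by optimal transport in~\cite{Seis}, and by an interpolation inequality in the work of Bru\`e and Nguyen~\cite{BN}.

The second family, to which our proof belongs, controls a logarithm of a derivative of $\theta$ through a commutator estimate.
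This idea is due to L\'eger~\cite{Leger}, who used a multilinear singular integral bound of Seeger, Smart and Street~\cite{SSS}.
Meyer and Seis~\cite{MS} used Littlewood--Paley theory instead, and Huysmans and Said~\cite{HS} used Christ--Journ\'e commutators.
Closest to this note is the recent work of Bru\`e, Colombo, De~Philippis and Johansson~\cite{BCDJ}.
They estimate the commutator with the heat flow, and quote from Calder\'on--Zygmund theory the $L^q$ bounds for the square function $(\int_0^\infty \abs{\grad e^{s\lap}\theta}^2 \, ds)^{1/2}$.

Thus neither the logarithmic functional nor the use of the heat flow is new here.
What we add are three simplifications.
First, we write the logarithm as an integral of resolvents, so that the commutator estimate reduces to a single integration by parts.
Second, we use $\abs{\grad u}$ as a \emph{weight} and let it evolve by the heat equation.
Completing one square then replaces the $L^q$ theory of the square function.
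Third, we truncate the logarithm so that it is dominated by the mix norm, which avoids both an interpolation inequality and any regularity assumption on $\theta_0$.

\subsection*{Notation, and plan of this paper.}

Throughout, $d \geq 2$, $\T^d = \R^d/\Z^d$, and $m$ is Lebesgue measure.
Integrals without limits are over $\T^d$.
We set $\mu_k = 4\pi^2\abs{k}^2$ and $\norm{\theta}_{H^{-1}}^2 = \sum_{k \neq 0} \abs{\hat\theta(k)}^2/\mu_k$.

In Section~\ref{sxnMain} we state two lemmas and deduce Theorem~\ref{thmMain} from them.
The lemmas are proved in Section~\ref{sxnLemmas}, which completes the proof.
Section~\ref{sxnLambda} is independent of these two sections, and concerns only the dependence of $c$ on $\lambda$.

\section{Resolvent Energies and the Proof of the Main Theorem.}\label{sxnMain}

For $a>0$ define
\[
  \phi_a = (a-\lap)^{-1}\theta,
  \qquad\text{so that}\qquad
  \int \theta \phi_a \, dx = \sum_{k \neq 0} \frac{\abs{\hat\theta(k)}^2}{a+\mu_k}.
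\]
Roughly speaking, $a\int\theta\phi_a$ is the energy of $\theta$ at frequencies below $\sqrt a$.
To become mixed, the scalar must send its energy past many such thresholds.
Our first lemma computes the flux past one of them.

\begin{lemma}\label{lmaFlux}
  If $\theta$ is a bounded solution of~\eqref{eqnTransport}, then for every $a>0$
  \[
    \frac{d}{dt} \int \theta \phi_a \, dx
      = 2 \sum_{i,j} \int \partial_i u_j \, \partial_i \phi_a \, \partial_j \phi_a \, dx.
  \]
\end{lemma}

For $a=0$ this is the computation of~\cite{LTD}, which by itself needs $\grad u \in L^\infty$ to give an exponential bound.
The gain comes from integrating in $a$.

\begin{lemma}\label{lmaWeight}
  Let $\theta$ and $f$ be bounded functions on $\T^d$ with $\abs{\theta} \leq 1$ and $f \geq 0$.
  Then for $1<p<\infty$
  \begin{equation}\label{eqnWeight}
    2\int_0^\infty \!\! \int f \abs{\grad \phi_a}^2 \, dx \, da
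      \leq C_p \norm{f}_{L^p} \norm{\theta}_{L^2}^{2-2/p}.
  \end{equation}
\end{lemma}

We postpone both proofs to the next section.

\begin{proof}[Proof of Theorem~\ref{thmMain}]
  Normalize $\norm{\theta_0}_{L^\infty} = 1$, and let $E = \norm{\theta_0}_{L^2}^2$.
  Then $\abs{\theta} \leq 1$ and $\norm{\theta}_{L^2}^2 = E$ at all times.
  Fix $t$, put $L = \int_0^t \norm{\grad u}_{L^p}$, and for $b>0$ define
  \[
    \Phi(\theta) = \int_0^b \!\! \int \theta\phi_a \, dx \, da
      = \sum_{k \neq 0} \abs{\hat\theta(k)}^2 \log\paren[\Big]{1+\frac{b}{\mu_k}}.
  \]
  Integrating Lemma~\ref{lmaFlux} in time and in $a$, and using Lemma~\ref{lmaWeight} with $f = \abs{\grad u}$, gives
  \[
    \Phi(\theta_0) \leq \Phi(\theta(t)) + C_p E^{1-1/p} L.
  \]
  The definition of $\ell$ shows $\Phi(\theta_0) \geq \frac E2 \log(b\ell^2)$.
  Since $\log(1+x) \leq x$, we also have $\Phi(\theta(t)) \leq b \norm{\theta(t)}_{H^{-1}}^2$.
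  Choosing $b = E/\norm{\theta(t)}_{H^{-1}}^2$ and dividing by $E$ we obtain
  \[
    \log \frac{\ell \sqrt E}{\norm{\theta(t)}_{H^{-1}}} \leq 1 + C_p E^{-1/p} L,
  \]
  which is~\eqref{eqnMain}.
  Inserting $E \geq \lambda^2 m(A_\lambda)$ gives~\eqref{eqnIKX}.
\end{proof}

\section{Proofs of Lemmas.}\label{sxnLemmas}

\begin{proof}[Proof of Lemma~\ref{lmaFlux}]
  Note that $\phi_a \in H^2$, and that $\partial_t \theta = -\grad\cdot(u\theta)$ is continuous in time with values in $H^{-1}$.
  As the resolvent is symmetric and $\theta = a\phi_a - \lap\phi_a$,
  \begin{align*}
    \frac12 \frac{d}{dt} \int \theta\phi_a \, dx
      &= \int (a\phi_a - \lap\phi_a) \, u \cdot \grad\phi_a \, dx \\
      &= \frac12 \int u \cdot \grad\paren[\big]{a\phi_a^2 + \abs{\grad\phi_a}^2} \, dx
	+ \sum_{i,j} \int \partial_i u_j \, \partial_i\phi_a \, \partial_j\phi_a \, dx.
  \end{align*}
  The first term vanishes because $\grad \cdot u = 0$.
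\end{proof}

Lemma~\ref{lmaWeight} is a version of the classical fact that the square function of a bounded function has finite moments of all orders.
Differentiating a convex expression along the heat flow, as we do next, is the Bellman function method (see~\cite{NTV}), and the smoothing of the weight in~\eqref{eqnSmoothing} is a standard device of Littlewood--Paley theory (compare~\cite[Chapter~IV]{Stein}).
We use no result from these sources.

\begin{proof}[Proof of Lemma~\ref{lmaWeight}]
  Let $g = \max(f,1)$, $G(s) = e^{s\lap} g$ and $v(s) = e^{s\lap}\theta$, so that $\abs{v} \leq 1 \leq G$.
  Integrating by parts,
  \begin{align*}
    -\frac{d}{ds} \int \paren[\big]{G v^2 + 4 G \log G} \, dx
      &= \int \paren[\Big]{2G\abs{\grad v}^2 + 4 v \grad G \cdot \grad v + \frac{4\abs{\grad G}^2}{G}} \, dx \\
      &\geq \int G \abs{\grad v}^2 \, dx,
  \end{align*}
  because $4\abs{\grad G}\abs{\grad v} \leq G\abs{\grad v}^2 + 4\abs{\grad G}^2/G$.
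  The quantity being differentiated is nonnegative, and $g\theta^2 \leq \theta^2 + g - 1 \leq \theta^2 + g\log g$.
  Hence
  \begin{equation}\label{eqnEntropy}
    \int_0^\infty \!\! \int G\abs{\grad v}^2 \, dx \, ds
      \leq \norm{\theta}_{L^2}^2 + 5\int f \log_+ f \, dx.
  \end{equation}

  Now we return to the resolvent.
  Since $\phi_a = \int_0^\infty e^{-as} v(s) \, ds$ and $\int_0^\infty e^{-as}s^{-1/2} \, ds = \sqrt{\pi/a}$, the Cauchy--Schwarz inequality gives
  \[
    \int_0^\infty \abs{\grad\phi_a}^2 \, da
      \leq \int_0^\infty \!\! \int_0^\infty \sqrt{\frac{\pi s}{a}} \, e^{-as} \abs{\grad v(s)}^2 \, ds \, da
      = 2\pi \int_0^\infty \abs{\grad v(2s)}^2 \, ds.
  \]
  Also $\abs{\grad v(2s)}^2 = \abs{e^{s\lap}\grad v(s)}^2 \leq e^{s\lap}\abs{\grad v(s)}^2$, and so
  \begin{equation}\label{eqnSmoothing}
    \int f \abs{\grad v(2s)}^2 \, dx \leq \int G(s) \abs{\grad v(s)}^2 \, dx.
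  \end{equation}
  Together with~\eqref{eqnEntropy} this shows
  \begin{equation}\label{eqnLlogL}
    2\int_0^\infty \!\! \int f\abs{\grad\phi_a}^2 \, dx \, da
      \leq 4\pi \paren[\Big]{ \norm{\theta}_{L^2}^2 + 5\int f\log_+ f \, dx }.
  \end{equation}

  Finally, \eqref{eqnWeight} is homogeneous in $f$, so we may assume $\norm{f}_{L^p}^p = \norm{\theta}_{L^2}^2$.
  Since $5 f\log_+ f \leq \frac{5 f^p}{e(p-1)} \leq \frac{2 f^p}{p-1}$, the right side of~\eqref{eqnLlogL} is at most $C_p\norm{\theta}_{L^2}^2$.
  With our normalization this is~\eqref{eqnWeight}.
\end{proof}

\begin{remark}
  Using~\eqref{eqnLlogL} in place of~\eqref{eqnWeight}, the same proof gives an exponential lower bound whenever $\int \abs{\grad u}\log_+\abs{\grad u} \, dx$ is bounded in time.
  The method of~\cite{CDL} reaches the same class.
\end{remark}

\section{A Self-Similar Construction and the Dependence of the Decay Rate on $\lambda$.}\label{sxnLambda}

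Theorem~\ref{thmMain} is now proved.
It remains to decide when the constant $c$ in~\eqref{eqnIKX} can be chosen independently of $\lambda$.
The answer depends on whether a small droplet can be carried through the fluid at a small cost, that is, on whether points have zero $W^{1,p}$ capacity.

\begin{proposition}\label{ppnLambda}
  Let $p>1$.
  Inequality~\eqref{eqnIKX} holds for all $u$, $\theta_0$ and $\lambda$ as in Theorem~\ref{thmMain}, with some positive constants $r_0(\theta_0,\lambda)$, $\eps_0(\lambda,d)$ and $c = c(d,p)$, if and only if $p>d$.
\end{proposition}

For $p>d$ we use the two-particle estimate of~\cite{CDL}, in the one-sided form that is available in this range (compare~\cite{CC}).
It relies on two classical facts about the maximal operator $M$.
The first is that $M$ is bounded on $L^r$ for $r>1$~\cite{Stein}.
The second is Morrey's inequality~\cite[Section~4.5]{EG}, which for $q>d$ gives $\abs{u(x)-u(y)} \leq C\abs{x-y}(M\abs{\grad u}^q)^{1/q}(x)$.

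\begin{proof}[Proof of Proposition~\ref{ppnLambda} for $p>d$]
  Normalize $\norm{\theta_0}_{L^\infty}=1$, and write $\alpha = m(A_\lambda)$ and $L = \int_0^t\norm{\grad u}_{L^p}$.
  Choose a compact set $S \subset A_\lambda$ with $m(S) \geq \alpha/2$, and $r>0$ so small that the $r$-neighborhood $U$ of $S$ satisfies $m(U \setminus S) \leq \lambda\alpha/8$.
  Let $X$ be the flow of $u$, and fix $q \in (d,p)$.
  By Gr\"onwall's lemma, distances on the torus satisfy
  \[
    \abs{X_t x - X_t y} \geq e^{-h(x)}\abs{x-y},
    \quad\text{where } h(x) = C\int_0^t (M\abs{\grad u(\tau)}^q)^{1/q}(X_\tau x) \, d\tau.
  \]
  As $X_\tau$ preserves measure, $\norm{h}_{L^p} \leq C' L$ with $C' = C'(d,p)$.
  By Chebyshev's inequality, $h \leq \Lambda = C'L(4/\alpha)^{1/p}$ on a set $S' \subset S$ with $m(S') \geq \alpha/4$.
  Let $\delta = re^{-\Lambda}$ and $\varphi = (1-\dist(\cdot, X_t S')/\delta)_+$.
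  Then $\varphi\circ X_t$ equals $1$ on $S'$ and vanishes outside $U$, so
  \[
    \frac{\norm{\theta(t)}_{H^{-1}}}{\delta}
      \geq \int \theta(t)\varphi \, dx
      = \int \theta_0 \, (\varphi\circ X_t) \, dx
      \geq \lambda m(S') - m(U\setminus S) \geq \frac{\lambda\alpha}{8}.
  \]
  This is~\eqref{eqnIKX} with $\eps_0 = \lambda/8$, $r_0^{d/2+1} = r\alpha$ and $c = 4^{1/p}C'$.
\end{proof}

For $p \leq d$ we need two published results.
The first is the pinching example of Alberti, Crippa and Mazzucato~\cite[Section~5]{ACM}.
Let $D \subset \R^2$ be the disk of radius $1/4$ centered at the origin, and let $q<\infty$.
There is a bounded, divergence free field, compactly supported in $(-\frac12,\frac12)^2$ and bounded in $W^{1,q}$ uniformly in time, that transports $D$ in unit time to the four disks of radius $1/8$ centered at $(\pm\frac14,\pm\frac14)$.
The second is the stability theorem of DiPerna and Lions~\cite{DL}.
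If a divergence free field in $L^1_t W^{1,1}_x$ is approximated by its mollifications, then the solutions of~\eqref{eqnTransport} with fixed bounded data converge in $C_t L^2_x$ to the unique bounded solution for the original field.

\begin{proof}[Proof of Proposition~\ref{ppnLambda} for $p\leq d$]
  Call $\int \norm{\grad u}_{L^d} \, dt$ the cost of a field $u$, and recall that $\norm{\grad u}_{L^p} \leq \norm{\grad u}_{L^d}$ on $\T^d$.
  Let $K = D \times I^{d-2}$, where $I$ is an interval about $0$ so short that $K \subset B(0,1/3)$.
  For small $\rho>0$ set
  \[
    \lambda = m(\rho K) < \tfrac12, \qquad \theta_0 = \lambda - \mathbf 1_{\rho K}.
  \]
  Then $\theta_0$ has mean zero, and $A_\lambda = \T^d \setminus \rho K$ has measure at least $1/2$.
  We claim that $\theta_0$ can be transported to $\theta_0(4\,\cdot)$ at a cost $\gamma(\rho)$ that tends to $0$ with $\rho$.

  We first cut the droplet, working in $\R^d$.
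  Apply the pinching field $d$ times in the variables $(x_1,x_2)$, each time rescaled to the dyadic squares of the next generation.
  Multiply it by a cutoff in the other variables that equals $1$ on $I^{d-2}$.
  This turns $K$ into $4^d$ translates of $2^{-d}D \times I^{d-2}$, centered on a planar grid of spacing $2^{-d}$.
  Next apply the map $\diag(2^{d-2},2^{d-2},\frac14,\dots,\frac14)$.
  It has determinant $1$, so on any bounded set it is realized by a smooth, compactly supported, incompressible flow.
  We obtain $4^d$ sets $y_j + K/4$, with $\abs{y_i-y_j} \geq 1/4$ for $i \neq j$.
  After scaling space by $\rho$ the construction fits in the torus.
  It turns $\rho K$ into the pieces $\rho y_j + \rho K/4$, at cost $C\rho$.

  We then carry the pieces apart.
  Each lies in a ball of radius $r = \rho/12$ about its center.
  Fix a smooth $\zeta$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.
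  For $R \geq 3r/2$ and $\xi \in \R^d$ define
  \[
    V_i(x) = \frac{1}{d-1} \sum_{j} \partial_j \paren[\Big]{ \zeta\paren[\Big]{\frac{\log(R/\abs{x})}{\log(R/r)}} (\xi_i x_j - x_i \xi_j) }.
  \]
  This field is divergence free, equals $\xi$ on $B(0,r)$, and vanishes outside $B(0,R)$.
  In between, $\abs{\grad V} \leq C\abs{\xi}/(\abs{x}\log(R/r))$, and hence
  \[
    \norm{\grad V}_{L^d} \leq C\abs{\xi} \paren[\big]{\log(R/r)}^{1/d-1}.
  \]
  Since $d \geq 2$, we can choose Lipschitz paths $z_j \colon [0,1] \to \T^d$, independent of $\rho$, that do not collide for $s>0$, satisfy $z_j(s) = s y_j$ for small $s$, and end at the $4^d$ points of $\frac14\Z^d/\Z^d$.
  For a small fixed $s_0>0$, the balls of radius $R(s) = \min(s,s_0)/8$ about the points $z_j(s)$ are disjoint.
  For $s \in [\rho,1]$ place in the $j$-th ball a copy of $V$ with $\xi = z_j'(s)$.
  This translates each piece along its path and produces $\theta_0(4\,\cdot)$.
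  The cost is at most $C\int_\rho^1 (\log(12R(s)/\rho))^{1/d-1} \, ds$, which tends to $0$ with $\rho$ by dominated convergence.
  The claim follows.

  If $u$ is the field just built, then $4^{-n}u(4^n x,t)$ has the same cost and transports $\theta_0(4^n\,\cdot)$ to $\theta_0(4^{n+1}\,\cdot)$.
  Concatenating $n$ such steps and mollifying in space and time, we obtain a smooth divergence free field of cost at most $n\gamma(\rho)$ that reduces the mix norm to at most $2\cdot 4^{-n}\norm{\theta_0}_{H^{-1}}$.
  The prefactor in~\eqref{eqnIKX} does not depend on $n$, and $m(A_\lambda)^{-1/p} \leq 2$.
  Letting $n \to \infty$ therefore forces $2c\gamma(\rho) \geq \log 4$.
  No constant $c(d,p)$ can satisfy this for all small $\rho$.
\end{proof}

\end{document}
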